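\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{defi}{Definition}[section]
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\rr}{\mathbb{R}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\vep}{\varepsilon}
\newcommand{\lan}{\langle}
\newcommand{\ran}{\rangle}

\begin{document}

\title[The Morse index of an arbitrary $n$-body solution]{The Morse Index of an Arbitrary Solution of the Newtonian $n$-body Problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the Morse index of any solution of the Newtonian $n$-body problem bounds the time integral of its potential, with sharp exponents. As a consequence the index grows logarithmically at most along collisions and expansive motions, and at least like a power, along a sequence of times, at every other end. In particular a solution of finite index has no non-collision singularity and is expansive if it exists for all future time. The non-spiral condition, equality included, characterizes finite index when the limiting central configurations are non-degenerate. We show by an example that this characterization is false in general.
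\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Consider $n\ge2$ point masses $m_i>0$ with positions $q_i\in\rr^d$. We give the configuration space the mass inner product $\lan x,y\ran=\sum_i m_i\,x_i\cdot y_i$, and take norms, gradients and Hessians with respect to it. Newton's equation is then
\begin{equation}\label{eq:newton}
\ddot q=\nabla U(q),\qquad U(q)=\sum_{i<j}\frac{m_im_j}{r_{ij}},\qquad r_{ij}=|q_i-q_j|.
\end{equation}
We work in $\X=\{q:\sum m_iq_i=0\}$, and solutions are always collision-free. The energy is $H=\frac12|\dot q|^2-U(q)$. A solution on $[a,b]$ is a critical point of the action $\mathcal A(q;a,b)=\int_a^b(\frac12|\dot q|^2+U(q))\,dt$. Its \textbf{Morse index} $m^-(q;a,b)$ is the largest dimension of a subspace of $H_0^1([a,b],\X)$ on which the second variation
\[
Q(\xi)=\int_a^b\big(|\dot\xi|^2+\lan D^2U(q)\xi,\xi\ran\big)\,dt
\]
is negative definite. It increases with the interval, and on a non-compact interval it is defined as the supremum over compact subintervals.

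Minimax methods produce solutions with a bound on the index, and one would like to know what such a bound says about the motion. For binary collisions this was studied by Tanaka \cite{Ta} and Yu \cite{Yu}. Here we ask the question for all solutions. Since time is reversible, we only look at the future.

\begin{defi}\label{def:ends}
Let $q$ be a solution on $[t_0,T)$, with $T\le+\infty$ maximal. We say that $q$
\begin{enumerate}
\item ends in a \textbf{collision}, if $T<\infty$ and $q(t)$ converges as $t\to T$;
\item ends in a \textbf{non-collision singularity}, if $T<\infty$ and $q(t)$ has no limit;
\item is \textbf{expansive}, if $T=\infty$ and $r_{ij}(t)\to\infty$ for all $i\neq j$;
\item is \textbf{superhyperbolic}, if $T=\infty$ and $\limsup|q(t)|/t=\infty$.
\end{enumerate}
We set $\beta(t)=T-t$ if $T<\infty$, and $\beta(t)=t$ if $T=\infty$.
\end{defi}

At a collision we group the bodies by the value of $\lim q_i(t)$, and for an expansive motion by the value of $\lim q_i(t)/t$. A group $\bk$ with at least two bodies is a \emph{cluster} of the end. A hyperbolic motion has no cluster, while a total collision or a completely parabolic motion has a single one. By a recent theorem of Wang and Yu \cite{WY} (see also Section \ref{sec:log}), the normalized relative configuration of each cluster converges to a normalized central configuration $s_\bk$ of that cluster.

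\begin{defi}\label{def:spiral}
Let $s$ be a normalized central configuration, that is, a critical point of $U$ on the unit sphere of $\X$. Let $\lambda_1(s)\le\lambda_2(s)\le\cdots$ be the eigenvalues of the Hessian $D^2U(s)+U(s)$ on $s^\perp$. Following \cite{HOY}, $s$ is \textbf{non-spiral} if $\lambda_i(s)\ge-U(s)/8$ for all $i$, and \textbf{strictly non-spiral} if these inequalities are strict. It is \textbf{non-degenerate} if the kernel of this Hessian is the tangent space of the orbit $O(d)s$. For a cluster $\bk$ the same definitions are used with its own potential $U_\bk$.
\end{defi}

The threshold $-1/8$ entered index theory through Barutello and Secchi \cite{BS} and Barutello, Hu, Portaluri and Terracini \cite{BHPT}. Hu, Ou and Yu \cite[Theorem 1.1]{HOY} considered ends which are total collisions, completely parabolic or hyperbolic. They proved that the index grows like $|\ln\beta|$ below the threshold, and that it is finite above the threshold and at a hyperbolic end. They also treated the threshold itself for homothetic solutions; see \cite{OP,HPW1} for related results. Hu, Portaluri and Wu \cite[Theorem A]{HPW2} have recently extended the strict criteria and the leading logarithmic term to partial and simultaneous collisions. They leave the case of equality open.

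In these results the type of the end is assumed. They say nothing about non-collision singularities, which exist by \cite{Xia2}, or about bounded, oscillatory, hyperbolic-elliptic and superhyperbolic motions. We reach all of these through one inequality.

\begin{thm}\label{thm:ineq}
There is a constant $C_*$, depending only on $d$ and the masses, such that every solution on every interval $[a,b]$ satisfies
\begin{equation}\label{eq:main}
\int_a^bU(q(t))\,dt\le C_*\big(m^-(q;a,b)+1\big)^{2/3}(b-a)^{1/3}.
\end{equation}
\end{thm}

\begin{rem}
The constant does not depend on the energy or on the end points. The exponent $1/3$ is forced by scaling. For $d\ge2$ the exponent $2/3$ cannot be lowered, because along a relative equilibrium $U$ is constant and the index is $O(b-a+1)$. The constant is obtained by compactness and is not explicit.
\end{rem}

\begin{cor}\label{cor:action}
Every solution satisfies
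\[
\mathcal A(q;a,b)\le\frac{|q(a)|^2+|q(b)|^2}{b-a}+2C_*\big(m^-(q;a,b)+1\big)^{2/3}(b-a)^{1/3}.
\]
A $\tau$-periodic solution whose index among $\tau$-periodic loops is $m$ has action at most $\frac32C_*(m+1)^{2/3}\tau^{1/3}$ over a period.
\end{cor}

The next theorem covers every possible end.

\begin{thm}\label{thm:growth}
Let $q$ be a solution on $[t_0,T)$, with $T$ maximal.
\begin{enumerate}
\item[(a).] If $q$ ends in a collision or is expansive, there is $\delta>0$ such that, as $t\to T$,
\[
m^-(q;t_0,t)=\kappa\,|\ln\beta(t)|+O\big(|\ln\beta(t)|^{1-\delta}\big),
\]
where, with $x_+=\max(x,0)$ and $\bk$ running over the clusters,
\[
\kappa=\frac{\sqrt2}{3\pi}\sum_{\bk}\sum_i\sqrt{\Big(-\frac18-\frac{\lambda_i(s_\bk)}{U_\bk(s_\bk)}\Big)_+}\,.
\]
If every $s_\bk$ is non-degenerate, the remainder is $O(1)$.
\item[(b).] If $q$ ends in a non-collision singularity, then
\[
\limsup_{t\to T}\,(T-t)^2\,m^-(q;t_0,t)=+\infty.
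\]
\item[(c).] If $T=\infty$ and $q$ is not expansive, then $\liminf_{t\to\infty}m^-(q;t_0,t)/t>0$. If $q$ is superhyperbolic, then $m^-(q;t_0,t)/t\to+\infty$.
\end{enumerate}
\end{thm}

\begin{rem}
For collisions the leading term in (a) is that of \cite{HPW2}. What (a) adds is the remainder and the partially hyperbolic motions. The constant $\kappa$ is twice the one in the arXiv version of \cite[Theorem 1.1]{HOY}, because the factor $(18U)^{1/3}$ in Lemma 2.1 there should be $(9U/2)^{1/3}$.
\end{rem}

\begin{thm}\label{thm:finite}
Let $q$ be a solution on $[t_0,T)$, with $T$ maximal.
\begin{enumerate}
\item[(a).] If $m^-(q;t_0,T)<\infty$, then $q$ ends in a collision or is expansive, and every $s_\bk$ is non-spiral.
\item[(b).] The converse holds provided that each $s_\bk$ with $\lambda_1(s_\bk)=-U_\bk(s_\bk)/8$ is non-degenerate. This is automatic for clusters of at most three bodies.
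\end{enumerate}
\end{thm}

\begin{rem}
For the three-body problem this is a characterization of finite index with no hypothesis. That free time minimizers are expansive was proved by da Luz and Maderna \cite{DM} for $H=0$ and by Burgos and Maderna \cite{BM} for $H>0$. Their proofs use global comparison paths. Part (a) needs only finiteness of the index.
\end{rem}

One would expect the converse in Theorem \ref{thm:finite} to hold without the proviso. It does not.

\begin{thm}\label{thm:example}
For every $d\ge2$ there are $n$ masses, a normalized central configuration $s_0$ with $\lambda_1(s_0)=-U(s_0)/8$, and two solutions ending in a total collision with limiting configuration $s_0$, with the following property. The first has index zero. The second satisfies $m^-(q;t_0,t)\ge c\,|\ln\beta(t)|^{1/2}$ for some $c>0$ and all $t$ near $T$.
\end{thm}

Thus no condition on the limiting central configurations can characterize finite index for all $n$, and the remainder $O(1)$ in Theorem \ref{thm:growth}(a) can fail. The number of bodies in the example is large, and we do not determine the least possible one.

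The paper is organized as follows. Section \ref{sec:ineq} proves Theorem \ref{thm:ineq} and its corollary. Section \ref{sec:power} proves parts (b) and (c) of Theorem \ref{thm:growth}. Section \ref{sec:log} proves part (a) and Theorem \ref{thm:finite}. Section \ref{sec:example} constructs the example.

\textbf{Notations}.
\begin{itemize}
\item For a set $\bk$ of bodies, $c_\bk$ is its center of mass. The subspace $\X_\bk\subset\X$ consists of the $x$ with $x_i=0$ for $i\notin\bk$. The orthogonal projection $P_\bk$ onto it is given by $(P_\bk q)_i=q_i-c_\bk$ for $i\in\bk$.
\item $U_\bk$ is the part of $U$ coming from the pairs inside $\bk$, and $W_\bk$ is the part coming from the pairs with exactly one body in $\bk$.
\item $c,C$ are positive constants which may change from line to line. We write $f\asymp g$ when $c\le f/g\le C$.
\end{itemize}

\section{The index bounds the potential}\label{sec:ineq}

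\subsection{A family of variations}
We allow a gravitational constant $G>0$, so that $\ddot x=G\nabla U(x)$ and $U$ is replaced by $GU$ in $Q$. For a set $\bk$ of bodies put
\[
z=P_\bk x,\qquad I=|z|^2,\qquad h=\tfrac12|\dot z|^2-GU_\bk(z),\qquad F=GP_\bk\nabla W_\bk(x).
\]
Then $\ddot z=G\nabla U_\bk(z)+F$. By the homogeneity of $U_\bk$,
\begin{equation}\label{eq:LJ}
\dot h=\lan F,\dot z\ran,\qquad
\ddot I=4h+2GU_\bk+2\lan z,F\ran=|\dot z|^2+2h+2\lan z,F\ran .
\end{equation}
The following variation rescales the set $\bk$ by a time-dependent factor and changes its clock according to Kepler's law.

\begin{lem}\label{lem:variation}
Let $\psi$ be a smooth real function with compact support, and let $\xi=2\dot\psi z-3\psi\dot z$. Then
\begin{multline*}
Q(\xi)=\int\Big(4I\ddot\psi^2-6\psi\ddot\psi\,\big(h+\lan z,F\ran\big)\\
+\lan4\dot\psi F+3\psi\dot F,\xi\ran+G\lan D^2W_\bk(x)\xi,\xi\ran\Big)dt .
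\end{multline*}
\end{lem}

\begin{proof}
Let $\mathcal L=-d^2/dt^2+GD^2U_\bk(z)$. Since $\xi$ takes values in $\X_\bk$,
\[
Q(\xi)=\int\big(\lan\mathcal L\xi,\xi\ran+G\lan D^2W_\bk\,\xi,\xi\ran\big)dt.
\]
Differentiating the equation of $z$ gives $\mathcal L\dot z=-\dot F$. The identity $D^2U_\bk(z)z=-2\nabla U_\bk(z)$ gives $\mathcal Lz=-3\ddot z+2F$. Hence
\[
\mathcal L\xi=-2\dddot\psi z-\ddot\psi\dot z+4\dot\psi F+3\psi\dot F .
\]
The first two terms contribute
\[
\int\Big(-4\dddot\psi\dot\psi I+(3\dddot\psi\psi-\ddot\psi\dot\psi)\dot I+3\psi\ddot\psi|\dot z|^2\Big)dt
=\int\Big(4I\ddot\psi^2+3\psi\ddot\psi\,(|\dot z|^2-\ddot I)\Big)dt,
\]
where the terms containing $\dddot\psi$ were integrated by parts. Now use \eqref{eq:LJ}.
\end{proof}

For the whole system the lemma reads $Q(\xi)=\int(4I\ddot\psi^2+6H\dot\psi^2)\,dt$. So a small, isolated group of negative energy carries a negative direction. We show next that such a group must appear when $\int U$ is large.

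\subsection{Solutions of index zero}
For a solution $q$ and an interval $J$ let $\Theta(J)=|J|^{-1/3}\int_JU(q)\,dt$.

\begin{prop}\label{prop:zero}
There is $C_0$, depending only on $d$ and the masses, such that $m^-(q;a,b)=0$ implies $\Theta([a,b])\le C_0$.
\end{prop}

\begin{proof}
Suppose there is a sequence of solutions of index zero with $\Theta\to\infty$. We omit the index of the sequence from the notation. All limits are taken along it, and constants are independent of it.

\emph{Step 1: normalization.} For each solution $\Theta(J)\to0$ as $|J|\to0$, so $\Theta$ attains its maximum $A$ on some subinterval, and $A\to\infty$. We restrict the solution to that subinterval, where the index is still zero. Time translations and the scalings $q\mapsto\ell^{-2/3}q(\ell\,\cdot)$ preserve \eqref{eq:newton}, the index and $\Theta$. So we may assume that the subinterval is $[0,1]$.

Set $x=A^{-1/2}q$ and $G=A^{-3/2}\to0$. Then $\ddot x=G\nabla U(x)$, and the form $Q\geq 0$ is unchanged. The measures $GU(x)\,dt=A^{-1}U(q)\,dt$ have total mass one and give mass at most $|J|^{1/3}$ to each interval $J$. Along a subsequence they converge weakly to a probability measure $\mu$ without atoms, and for every $\bk$ the measures $GU_\bk(x)\,dt$ converge to some $\mu_\bk\le\mu$. Let $S$ be the support of $\mu$. An open interval which meets $S$ contains infinitely many points of $S$.

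\emph{Step 2: a finest decomposition.} Let $J\subset(0,1)$ be an open interval meeting $S$, and let $\mathcal P$ be a partition of the bodies. Call $(J,\mathcal P)$ admissible if, along some subsequence and for some $c>0$,
\begin{equation}\label{eq:sep}
\inf_J|x_i-x_j|\ge c\,\big(1+\|\dot x_i-\dot x_j\|_{L^2(J)}\big)
\end{equation}
whenever $i,j$ lie in different blocks. The partition with one block is admissible on $(0,1)$. Fix an admissible pair with the largest possible number of blocks, and pass to its subsequence. By \eqref{eq:sep}, $\mu=\sum_{\bk\in\mathcal P}\mu_\bk$ on $J$. So we can fix a block $\bk$ with $\mu_\bk(J)>0$. For this block \eqref{eq:sep} gives
\begin{equation}\label{eq:small}
\sup_J|F|+\|\dot F\|_{L^2(J)}+\sup_JG\|D^2W_\bk(x)\|\le CG .
\end{equation}

\emph{Step 3: compactness.} Let $R=\max(1,\sup_J|z|)$. Fix $\chi\in C_c^\infty(J)$ with $\chi\geq 0$ and $\int\chi=1$. Testing the first formula for $\ddot I$ in \eqref{eq:LJ} against $\chi$ gives $|\int\chi h|\le CR^2$. The oscillation of $h$ on $J$ is at most $CG\|\dot z\|_{L^2(J)}$. Therefore
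\[
\|\dot z\|_{L^2(J)}^2=2\int_J(h+GU_\bk)\,dt\le CR^2+CG\|\dot z\|_{L^2(J)},
\]
and so $\|\dot z\|_{L^2(J)}\le CR$. After passing to a subsequence, $R\to R_\infty\in[1,\infty]$, and uniformly on $J$ we have $z/R\to w$ and $h/R^2\to\eta$. Here $w$ is continuous and $\eta$ is a constant. By \eqref{eq:LJ} the function $Y=|w|^2$ satisfies
\begin{equation}\label{eq:Y}
\ddot Y=4\eta+2R_\infty^{-2}\mu_\bk\qquad\text{in the sense of distributions on }J.
\end{equation}

We claim that $Y=0$ on $S\cap J$. Suppose that $w(t_*)\ne0$ with $t_*\in S\cap J$. The points $w_i(t_*)$, $i\in\bk$, have center of mass zero, so they are not all equal. Split $\bk$ according to their values. On a small interval around $t_*$, bodies in different parts are at distance at least $cR$, and their relative velocities have $L^2$ norm at most $CR$. As $R\ge1$, this gives an admissible pair with more blocks. This contradiction proves the claim.

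If $R_\infty=\infty$, then $\sup_JY=1$, while $Y$ is a polynomial with infinitely many zeros. This is impossible, so $R_\infty<\infty$.

\emph{Step 4: a negative direction.} Since $\mu_\bk$ has no atoms, $Y$ is $C^1$ by \eqref{eq:Y}. Since $Y\ge0$, we have $\dot Y=0$ on $S\cap J$. Choose $t_1<t_2$ in $S\cap J$ with $\mu_\bk([t_1,t_2])>0$. Integrating \eqref{eq:Y} from $t_1$ to $t_2$ gives $\eta<0$. If $(t_1,t_2)\setminus S$ had a component, integrating \eqref{eq:Y} over it would give $\eta=0$. Hence $[t_1,t_2]\subset S$, and $Y=0$ on $[t_1,t_2]$.

Take a non-zero $\psi\in C_c^\infty((t_1,t_2))$ and the variation $\xi$ of Lemma \ref{lem:variation}. It is bounded in $L^2$, because $z$ is bounded in $H^1(J)$. By \eqref{eq:small} all the terms containing $F$, $\dot F$ or $W_\bk$ tend to zero. Thus
\[
Q(\xi)\longrightarrow R_\infty^2\int\big(4Y\ddot\psi^2-6\eta\,\psi\ddot\psi\big)dt=6R_\infty^2\,\eta\int\dot\psi^2\,dt<0 .
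\]
This contradicts $Q\ge0$.
\end{proof}

\subsection{Proofs of Theorem \ref{thm:ineq} and Corollary \ref{cor:action}}

\begin{proof}[Proof of Theorem \ref{thm:ineq}]
Let $C_*=C_0+1$ and $m=m^-(q;a,b)$. Starting from $a_0=a$, let $a_{j+1}$ be the first time at which $\Theta([a_j,a_{j+1}])=C_*$, or $b$ if there is no such time. By Proposition \ref{prop:zero}, each interval with $\Theta=C_*$ supports a negative direction of $Q$. These directions are $Q$-orthogonal, so there are at most $m$ such intervals. Hence $[a,b]$ is divided into at most $m+1$ intervals $J_j$ with $\Theta(J_j)\le C_*$. By H\"older's inequality,
\[
\int_a^bU\,dt\le C_*\sum_j|J_j|^{1/3}\le C_*(m+1)^{2/3}(b-a)^{1/3}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:action}]
We have $\mathcal A=H(b-a)+2\int_a^bU\,dt$, and $I=|q|^2$ satisfies
\begin{equation}\label{eq:LJtotal}
\ddot I=4H+2U .
\end{equation}
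Since $\ddot I\ge4H$ and $I\ge0$ at the midpoint, $H(b-a)^2\le I(a)+I(b)$. This gives the first bound. For a periodic solution, integrating \eqref{eq:LJtotal} gives $\mathcal A=\frac32\int U\,dt$. The periodic index is at least the index with fixed ends, and the second bound follows.
\end{proof}

\section{Non-collision singularities and non-expansive motions}\label{sec:power}

\subsection{Finite time}
By von Zeipel's theorem (see \cite{McG}), if $T<\infty$ and $q$ is bounded, then $q$ ends in a collision. The next lemma uses a cluster argument of the same kind as its proof.

\begin{lem}\label{lem:bounded}
If $T<\infty$ and $\beta(t)\int_t^{t+\beta(t)/2}|\dot q|^2$ is bounded on $[t_0,T)$, then $q$ is bounded.
\end{lem}

\begin{proof}
We prove by induction on $j$ that there is a constant $C_j$ with the following property. If a set $\bk$ of at most $j$ bodies stays at distance at least $1$ from the other bodies during $[t_1,t_2]\subset[t_0,T)$, then each of its bodies stays within $C_j$ of its position at $t_1$. The case $j=n$ is the lemma.

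First consider $c_\bk$, whose acceleration is bounded on $[t_1,t_2]$. If $t_2\le t_1+\beta(t_1)/2$, its displacement is bounded by the Cauchy--Schwarz inequality. Otherwise $|\dot c_\bk|\le C/\beta(t_1)$ at some time of $[t_1,t_2]$. Its displacement is then bounded as well, because $t_2-t_1\le\beta(t_1)$. This settles $j=1$.

Let $j>1$, and let $t_3$ be the first time in $[t_1,t_2]$ at which the diameter of $\bk$ is at least $j(2C_{j-1}+2)$. Put $t_3=t_2$ if there is none. On $[t_1,t_3]$ the bound follows from the one for $c_\bk$. If $t_3<t_2$, then at time $t_3$ the set $\bk$ splits into two parts at distance at least $2C_{j-1}+2$. As long as they stay at distance at least $1$, the induction hypothesis applies to both and keeps them at distance at least $2$. By continuity it applies on all of $[t_3,t_2]$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:growth}(b)]
Suppose that $m^-(q;t_0,t)\le C\beta(t)^{-2}$ on $[t_0,T)$. By Theorem \ref{thm:ineq},
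\[
\int_t^{t+\beta/2}|\dot q|^2=H\beta+2\int_t^{t+\beta/2}U\le H\beta+C\beta^{-4/3}\beta^{1/3}\le C\beta^{-1}.
\]
By Lemma \ref{lem:bounded} and von Zeipel's theorem, $q$ ends in a collision.
\end{proof}

\subsection{Infinite time}
We use the following result of Marchal and Saari \cite[Theorems 1, 2 and Corollary 4]{MS}, in the form stated for any Euclidean space in \cite{BM}.

\begin{thm}[Marchal--Saari]\label{thm:MS}
Suppose that $T=\infty$ and $q$ is not superhyperbolic. Then $q(t)=at+O(t^{2/3})$ for some $a\in\X$. For each class $\bk$ of bodies with the same $a_i$, the energy $\frac12|P_\bk\dot q|^2-U_\bk$ converges to a limit $h_\bk\le0$. If $h_\bk=0$, then $r_{ij}\asymp t^{2/3}$ for all $i\ne j$ in $\bk$.
\end{thm}

We also need to replace the upper limit by a limit in the superhyperbolic case. This is classical too, and we include a short proof in the spirit of Graf's convex function \cite{Gr}.

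\begin{lem}\label{lem:super}
If $q$ is superhyperbolic, then $|q(t)|/t\to\infty$.
\end{lem}

\begin{proof}
For a splitting of the bodies into non-empty sets $A,B$ of masses $m_A,m_B$, put
\[
\rho_{AB}^2=\frac{m_Am_B}{m_A+m_B}|c_A-c_B|^2=|q|^2-|P_Aq|^2-|P_Bq|^2 .
\]
Then $\rho=\max\rho_{AB}$ is a norm on $\X$. Let $(A,B)$ be a maximizing splitting and $i\in A\ne\{i\}$. Moving $i$ to $B$ lowers $|P_Aq|^2$ by $\frac{m_im_A}{m_A-m_i}|q_i-c_A|^2$ and raises $|P_Bq|^2$ by at most $m_i|q_i-c_B|^2$. Hence $|q_i-c_A|\le\vartheta|q_i-c_B|$, with $\vartheta<1$ depending only on the masses. This is also true if $A=\{i\}$, and it holds with $A$ and $B$ exchanged. It follows that $r_{ij}\ge c\rho$ for $i\in A$ and $j\in B$.

So at each time $\rho(q(t))$ is touched from below by a function $\rho_{AB}(q(t))$ whose second derivative at that time is at least $-C\rho^{-2}$. Therefore $\ddot\rho\ge-C\rho^{-2}$ in the sense of distributions. Let $V^2>C$. Since $\rho-2Vt$ is unbounded above, there is a time at which $\rho\ge1$ and $\dot\rho\ge2V$. From then on, as long as $\dot\rho\ge V$, the derivative loses at most $C\int_0^\infty(1+Vs)^{-2}ds<V$. Thus $\dot\rho\ge V$ for all later times, and $V$ is arbitrary.
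\end{proof}

\begin{prop}\label{prop:mean}
If $T=\infty$, then $\bar U=\lim_{t\to\infty}t^{-1}\int_{t_0}^tU$ exists in $[0,\infty]$. It is infinite if $q$ is superhyperbolic. It is zero if and only if $q$ is expansive, and in that case $r_{ij}\asymp t^{2/3}$ inside each cluster and $r_{ij}\asymp t$ for all the other pairs.
\end{prop}

\begin{proof}
By \eqref{eq:LJtotal}, $I(t)\le2Ht^2+2(t-t_0)\int_{t_0}^tU+O(t)$. So $\bar U=\infty$ in the superhyperbolic case, by Lemma \ref{lem:super}.

Otherwise Theorem \ref{thm:MS} applies. The function $I-2Ht^2$ is convex and equals $(|a|^2-2H)t^2+o(t^2)$. Hence its derivative is $2(|a|^2-2H)t+o(t)$, and $\bar U=|a|^2-2H$ by \eqref{eq:LJtotal}. The centers of the classes have accelerations $O(t^{-2})$, so their velocities converge to the $a_i$. Therefore $H=\frac12|a|^2+\sum h_\bk$, that is, $\bar U=-2\sum h_\bk$. If $\bar U=0$, all the $h_\bk$ vanish, and Theorem \ref{thm:MS} gives the stated growth of the distances. Conversely, if $q$ is expansive then $U\to0$ and $\bar U=0$.
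\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:growth}(c)]
By Theorem \ref{thm:ineq}, $\liminf m^-(q;t_0,t)/t\ge(\bar U/C_*)^{3/2}$. Now apply Proposition \ref{prop:mean}.
\end{proof}

\section{Collisions and expansive motions}\label{sec:log}

In this section $q$ ends in a collision or is expansive. We put $\iota=-1$ in the first case and $\iota=1$ in the second. The new time is $\sigma=\iota\ln\beta$, which tends to $+\infty$, and a prime denotes $d/d\sigma$. Note that $dt=\beta\,d\sigma$.

Inside each cluster we have $r_{ij}\asymp\beta^{2/3}$. For expansive motions this is Proposition \ref{prop:mean}. For collisions it follows from the Sundman--Sperling estimates $|P_\bk q|\asymp\beta^{2/3}$ and $U_\bk\asymp\beta^{-2/3}$; see \cite{Sp}, \cite[Proposition 6.25]{FT} or \cite[Section 4]{WY}. All the other distances are at least $c$ at a collision, and at least $ct$ for an expansive motion.

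\subsection{The rate of convergence}
Fix a cluster $\bk$ and write $P_\bk q=\beta^{2/3}y_\bk(\sigma)$. Then $y=y_\bk$ stays in a compact set $K\subset\X_\bk$ on which $U_\bk$ is analytic, and
\begin{equation}\label{eq:y}
y''+\frac\iota3\,y'=\nabla\Phi(y)+f,\qquad\Phi(y)=U_\bk(y)+\frac19|y|^2,
\end{equation}
where $f=\beta^{4/3}P_\bk\nabla W_\bk(q)$. The vector $P_\bk\nabla W_\bk$ vanishes when the bodies of $\bk$ are placed at $c_\bk$. By the mean value theorem it is $O(\beta^{2/3})$ at a collision and $O(t^{2/3-3})$ for an expansive motion. In both cases $f=O(e^{-\sigma})$.

The convergence in the next lemma is the theorem of Wang and Yu \cite{WY}. We repeat their argument, which builds on Haraux and Jendoubi \cite{HJ}, because we need the rates.

\begin{lem}\label{lem:rate}
The curve $y$ converges to a critical point $y_\infty$ of $\Phi$, and $|y-y_\infty|=O(\sigma^{-\alpha})$ for some $\alpha\in(0,1)$. If $s_\bk=y_\infty/|y_\infty|$ is non-degenerate, the convergence is exponential.
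\end{lem}

\begin{proof}
Since $y$ and $(y'+\iota y/3)'$ are bounded, so are $y'$ and $y''$. The bounded function $E=\frac12|y'|^2-\Phi(y)$ satisfies $E'=-\frac\iota3|y'|^2+\lan f,y'\ran$. Hence $y'\in L^2$ and $E$ converges. It follows that $y'\to0$ and that $\Phi(y)$ has a limit $\Phi_\infty$. Set
\begin{gather*}
N=|y'|+|\nabla\Phi(y)|+e^{-\sigma},\\
\Gamma=\iota(E+\Phi_\infty)-\vep\lan\nabla\Phi(y),y'\ran+Me^{-2\sigma}.
\end{gather*}
By \eqref{eq:y},
\[
\lan\nabla\Phi,y'\ran'=|\nabla\Phi|^2+\lan D^2\Phi\,y',y'\ran+\lan\nabla\Phi,f-\tfrac\iota3y'\ran.
\]
So if $\vep>0$ is small and then $M$ is large, $\Gamma'\le-cN^2$. As $\Gamma\to0$, we get $\Gamma>0$.

By the \L ojasiewicz inequality \cite{Lo} and the compactness of $K$, there is $\vartheta\in[\frac12,1)$ such that $|\Phi(y)-\Phi_\infty|^\vartheta\le C|\nabla\Phi(y)|$ for large $\sigma$. Hence $\Gamma^\vartheta\le CN$, which gives
\[
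-(\Gamma^{1-\vartheta})'\ge cN,\qquad\Gamma'\le-c\,\Gamma^{2\vartheta}.
\]
By the first inequality $N$ is integrable, $y$ converges to a critical point, and $|y-y_\infty|\le C\Gamma^{1-\vartheta}$. By the second, $\Gamma$ decays like a power of $\sigma$, and exponentially if $\vartheta=\frac12$.

If $s_\bk$ is non-degenerate, then $D^2\Phi(y_\infty)$ is invertible on the normal space of the orbit $O(d)y_\infty$, which consists of critical points. Near $y_\infty$ we then have $|\Phi-\Phi_\infty|\le C\operatorname{dist}^2$ and $|\nabla\Phi|\ge c\operatorname{dist}$, where the distance is taken to the orbit. So $\vartheta=\frac12$ is allowed.
\end{proof}

\subsection{Counting negative directions}
The substitution $\xi=\beta^{1/2}w(\sigma)$ gives
\begin{equation}\label{eq:Qsigma}
Q(\xi)=\int\big(|w'|^2+\lan V(\sigma)w,w\ran\big)\,d\sigma,\qquad V=\tfrac14+\beta^2D^2U(q).
\end{equation}
The pairs which are not inside a cluster contribute $O(e^{-\sigma})$ to $V$. Thus
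\[
V(\sigma)=\tfrac14+\sum_\bk D^2U_\bk(y_\bk(\sigma))+O(e^{-\sigma}),
\]
where the term of $\bk$ acts on $\X_\bk$, and these subspaces are mutually orthogonal. A critical point of $\Phi$ satisfies $|y_\infty|^3=\frac92U_\bk(s_\bk)$. So the limit $V_\infty$ of $V$ has on $\X_\bk$ the eigenvalue $\frac{25}{36}$, in the direction of $s_\bk$, and the eigenvalues
\begin{equation}\label{eq:eig}
\frac14+\frac29\Big(\frac{\lambda_i(s_\bk)}{U_\bk(s_\bk)}-1\Big)=\frac29\Big(\frac18+\frac{\lambda_i(s_\bk)}{U_\bk(s_\bk)}\Big).
\end{equation}
On the orthogonal complement of all the $\X_\bk$ it equals $\frac14$.

\begin{lem}\label{lem:scalar}
Let $v\in\rr$, let $e$ be continuous with $e=O(\sigma^{-\alpha})$ for some $\alpha\in(0,1)$, and let $N(\sigma)$ be the index of $\int(w'^2+(v+e)w^2)$ on $H_0^1([\sigma_0,\sigma],\rr)$. Then
\[
N(\sigma)=\frac\sigma\pi\sqrt{(-v)_+}+O(\sigma^{1-\alpha/2}).
\]
The remainder is $O(1)$ if $v>0$ or if $e$ decays exponentially.
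\end{lem}

\begin{proof}
Cutting the interval at a point changes the index by at most one, so we may take $\sigma_0$ large. If $v>0$, the form is then positive. If $v=0$ and $e$ decays exponentially, it is non-negative by Hardy's inequality.

In general $N(\sigma)$ is the number of zeros in $(\sigma_0,\sigma)$ of a non-trivial solution of $w''=(v+e)w$ with $w(\sigma_0)=0$. For a constant $k>0$ write $w=\rho\sin\phi$ and $w'=k\rho\cos\phi$, with $\phi(\sigma_0)=0$. Then $|N-\phi/\pi|\le1$ and
\[
\phi'=k\cos^2\phi-k^{-1}(v+e)\sin^2\phi .
\]
If $v<0$, the choice $k=\sqrt{-v}$ gives $\phi(\sigma)=k\sigma+O(1+\int_{\sigma_0}^\sigma|e|)$. If $v=0$, then $\phi(\sigma)\le k\sigma+k^{-1}\int_{\sigma_0}^\sigma|e|$, and for a given $\sigma$ we take $k=\sigma^{-\alpha/2}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:growth}(a)]
Cutting the time interval changes the index by at most $\dim\X$, so we may start close to $T$. Let $\mathcal E(\sigma)$ be multiplication by $C(|y_\bk-y_\bk(\infty)|+e^{-\sigma})$ on each $\X_\bk$, and by $Ce^{-\sigma}$ on their orthogonal complement. For large $C$ we have $V_\infty-\mathcal E\le V\le V_\infty+\mathcal E$. So the index of \eqref{eq:Qsigma} lies between the indices of the two forms with potentials $V_\infty\pm\mathcal E$. In an eigenbasis of $V_\infty$ adapted to the $\X_\bk$, these are direct sums of scalar forms. The result follows from \eqref{eq:eig} and Lemmas \ref{lem:rate} and \ref{lem:scalar}.
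\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:finite}]
Part (a) follows from Theorem \ref{thm:growth}. Under the hypotheses of (b), each scalar form in the previous proof has either $v>0$, or $v=0$ and an exponentially small $e$. So its index is bounded.

Finally we recall why central configurations of at most three bodies are non-degenerate. For two bodies and for Lagrange's triangle, the mutual distances are coordinates transversal to the orbits, and $\Phi$ is a function of them with positive definite Hessian. For Euler's collinear configurations the Hessian is positive definite along the line. In each direction normal to the line it is a form
\[
\sum_{i<j}m_im_j(\omega-r_{ij}^{-3})(u_i-u_j)^2
\]
on a two-dimensional space, with $\omega$ constant. Its kernel contains the infinitesimal rotation. It is not larger, since otherwise the three distances would be equal.
\end{proof}

\section{A non-spiral collision of infinite index}\label{sec:example}

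In this section $d\ge2$ and $\Psi(y)=U(y)+\frac12|y|^2$. A critical point $y$ of $\Psi$ is a central configuration in $\X$. With $s=y/|y|$, the eigenvalues of $D^2\Psi(y)$ are $1$ on translations, $3$ on $y$, and the numbers $\lambda_i(s)/U(s)$.

We identify a plane of $\rr^d$ with $\mathbb C$. Our configurations lie in this plane and are symmetric in the real axis, with mirror bodies of equal mass. The configurations in $\X$ with this symmetry form a linear subspace $E$, which is preserved by $\nabla\Psi$.

\begin{prop}\label{prop:cc}
There are masses, a critical point $y_*\in E$ of $\Psi$, and vectors $v\in E$ and $\varpi\in\X$ such that:
\begin{enumerate}
\item the least eigenvalue of $D^2\Psi(y_*)$ is $-\frac18$, with unit eigenvector $\varpi$;
\item the kernel of $D^2\Psi(y_*)$ in $E$ is spanned by $v$;
\item $D^3\Psi(y_*)[v,v,v]>0$ and $D^3\Psi(y_*)[v,\varpi,\varpi]<0$.
\end{enumerate}
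\end{prop}

\begin{proof}[Proof of Theorem \ref{thm:example}, assuming Proposition \ref{prop:cc}]
The curve
\[
q(t)=(9/2)^{1/3}|t|^{2/3}y(\ln|t|),\qquad t<0,
\]
solves \eqref{eq:newton} if and only if $y(\tau)$ solves
\begin{equation}\label{eq:auto}
y_{\tau\tau}+\tfrac13y_\tau=\tfrac29\nabla\Psi(y).
\end{equation}
Then \eqref{eq:Qsigma} holds with $\sigma=-\tau$ and $V=\frac29(\frac18+D^2\Psi(y))$. For $y\equiv y_*$ we have $V\ge0$, so this solution has index zero.

Now regard \eqref{eq:auto} as a flow on $E\times E$. By (2), its linearization at $(y_*,0)$ has the simple eigenvalue $0$ and no other eigenvalue on the imaginary axis. So there is a one-dimensional local center manifold of class $C^4$ tangent to $(v,0)$; see \cite{Ca}. Parametrize it by $u=\lan y-y_*,v\ran/|v|^2$. On it $y=y_*+uv+O(u^2)$, $u_\tau=O(u^2)$ and $u_{\tau\tau}=O(u^3)$. Taking the inner product of \eqref{eq:auto} with $v$ gives
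\[
u_\tau=ku^2+O(u^3),\qquad k=\frac{D^3\Psi(y_*)[v,v,v]}{3|v|^2}>0 .
\]
Hence there is a solution with $u\sim1/(k\sigma)$ as $\sigma=-\tau\to+\infty$. It gives a total collision at $t=0$ with limiting configuration $y_*/|y_*|$. Along it, by (1) and (3),
\[
\lan V\varpi,\varpi\ran=\tfrac29D^3\Psi(y_*)[v,\varpi,\varpi]\,u+O(u^2)\le-c/\sigma
\]
for large $\sigma$. So on variations $w=\phi\,\varpi$ supported in $[\sigma/2,\sigma]$, the form $Q$ is at most $\int(\phi'^2-c\sigma^{-1}\phi^2)$. The index of the latter is at least $\sqrt{c\sigma}/(2\pi)-1$.
\end{proof}

It remains to prove Proposition \ref{prop:cc}. The vector $v$ comes from a fold in a family of four-body central configurations with one dominant mass; the bifurcations of this family are studied in \cite{CCLM}. The eigenvalue $-\frac18$ comes from a very light collinear cluster added to it. The continuation of central configurations with small masses and small clusters goes back to Xia \cite{Xia1} and Moeckel \cite{Mo}.

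The \emph{Laplacian} of a configuration is the operator $(Lu)_j=\sum_{l\ne j}m_lr_{jl}^{-3}(u_j-u_l)$. It is self-adjoint and non-negative for the mass inner product, and $D^2U\ge-L$. For a collinear configuration, $D^2U$ equals $2L$ along the line and $-L$ across it.

\subsection{A collinear cluster}

\begin{lem}\label{lem:line}
There are collinear critical points $(w_k)$ of $\Psi$, with masses $\hat m_k$ and symmetric about the origin, whose Laplacian has an arbitrarily large simple eigenvalue $\Lambda$ and all its other eigenvalues in $[0,\Lambda/2]$.
\end{lem}

\begin{proof}
We argue by induction, keeping the origin unoccupied and $D=\sum\hat m_k|w_k|^{-3}$ larger than all the eigenvalues. Start with two masses equal to $4$ at $\pm1$. The eigenvalues are $0$ and $1$, and $D=8$.

Given such a configuration, add two masses $\delta^3$ at $\pm\delta u$. In the symmetric class, the equations of the old bodies change by $O(\delta^3)$, and their linearization $1+2L$ is invertible. The equation of a new body, divided by $\delta$, is
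\[
(1+2D)u-\frac1{4u^2}+O(\delta^2)=0.
\]
By the implicit function theorem there is a solution for small $\delta$, and $4u^3(1+2D)\to1$ as $\delta\to0$. The new Laplacian converges to a block triangular matrix. Its eigenvalues are the old ones, together with $D$ and $D+1/(4u^3)=1+3D$. The new value of $D$ converges to $D+2/u^3=17D+8$. So for small $\delta$ all the required properties hold with $\Lambda$ close to $1+3D$, and $D\to\infty$ under iteration.
\end{proof}

\subsection{A fold with four bodies}
Number the bodies from $0$, let $m_0=1$, and put $x_j=y_j-y_0$. The equation $\nabla\Psi=0$ is equivalent to $y_0=-\sum_{l\ge1}m_lx_l/|x_l|^3$ together with
\begin{equation}\label{eq:helio}
x_j-\sum_{l\ne j}m_l\frac{x_j-x_l}{|x_j-x_l|^3}-\sum_{l\ge1}m_l\frac{x_l}{|x_l|^3}=0,\qquad j\ge1 .
\end{equation}
Take $m_1=m_2=\vep$ at $re^{\pm i\theta}$ and $m_3=\vep\mu$ at $r_3>0$, with $\frac{2\pi}3<\theta<\frac{5\pi}6$. Let $Z(x)$ be the left side of \eqref{eq:helio} for an additional body of mass zero at $x$. We also look for a zero $x_*=-\rho<0$ of $Z$. For $0<\phi<2\pi$ set
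\[
\ell(\phi)=2\sin\frac\phi2,\qquad f(\phi)=\frac d{d\phi}\Big(\frac1{\ell(\phi)}-\cos\phi\Big)=\sin\phi\,\big(1-\ell(\phi)^{-3}\big).
\]
There are four scalar equations: the radial ones for $x_1,x_3,x_*$, and the angular one for $x_1$, which we divide by $\vep$. They are analytic at $\vep=0$, where they read
\[
r=r^{-2},\qquad r_3=r_3^{-2},\qquad\rho=\rho^{-2},\qquad\mu f(\theta)+f(2\theta)=0,
\]
the last one after substituting $r=r_3=1$. Since $f(\theta)>0$, the Jacobian with respect to $(r,r_3,\rho,\mu)$ is invertible. So these unknowns are analytic functions of $(\theta,\vep)$, and $\mu=g(\theta)+O(\vep)$ with
\[
g(\theta)=-\frac{f(2\theta)}{f(\theta)}=-2\cos\theta\;\frac{1-(2\sin\theta)^{-3}}{1-\ell(\theta)^{-3}}\in(0,2).
\]

\begin{lem}\label{lem:g}
The function $g$ has a maximum point $\theta_0\in(\frac{2\pi}3,\frac{5\pi}6)$, and $g''(\theta_0)<0$.
\end{lem}

\begin{proof}
We have $g(\frac{2\pi}3)=1$, $g(\frac{5\pi}6)=0$ and $g(\frac{3\pi}4)\ge\frac87(\sqrt2-\frac12)>1$. So there is an interior maximum. Next, $(\ln(-2\cos\theta))''\le-1$, and $\ln(1-(2\sin\theta)^{-3})$ is concave. On our interval $A=\ell^{-3}$ satisfies $A\le\frac15$, $|A'|=\frac32\cot\frac\theta2\,A\le A$, and $A''=(\frac94\cot^2\frac\theta2+\frac34\csc^2\frac\theta2)A\le2A$. Hence $(-\ln(1-A))''\le\frac12+\frac1{16}$, and $(\ln g)''<0$.
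\end{proof}

By symmetry $DZ(x_*)$ is diagonal. Let $\alpha_1,\alpha_2,\alpha_3$ be its eigenvalues along the real axis, along the imaginary axis and, if $d\ge3$, normal to the plane. They are analytic in $(\theta,\vep)$, and $\alpha_1=3+O(\vep)$. Write $m_l=\vep\mu_l$, and let $\phi_1=\phi_2=\pi-\theta$ and $\phi_3=\pi$ be the angles from $x_*$ to the three small bodies. With $\ell_l=\ell(\phi_l)$, the equation $Z(x_*)=0$ gives
\[
1-\rho^{-3}=\vep\sum_l\mu_l\big((1-\cos\phi_l)\ell_l^{-3}+\cos\phi_l\big)+O(\vep^2).
\]
Therefore $\alpha_3=O(\vep)$ and
\begin{align*}
\alpha_2&=1-\rho^{-3}+\vep\sum_l\mu_l\big(3\sin^2\phi_l\,\ell_l^{-5}-\ell_l^{-3}\big)+O(\vep^2)\\
&=\vep\,b(\theta)+O(\vep^2),\qquad\text{where } b(\theta)=g(\theta)f'(\pi)+2f'(\pi-\theta).
\end{align*}
The function $f'(\phi)=\cos\phi+\frac18(2\csc^3\frac\phi2-\csc\frac\phi2)$ has negative derivative on $(0,\pi)$, with $f'(\frac\pi3)=\frac94$ and $f'(\pi)=-\frac78$. Since $g<2$ and $g'(\theta_0)=0$, we get
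\begin{equation}\label{eq:b}
b(\theta_0)>0,\qquad b'(\theta_0)=-2f''(\pi-\theta_0)>0 .
\end{equation}

We need two more facts about this family. First, its Laplacian has the eigenvalues $0,1,1,1$ at $\vep=0$. So the Hessian of $\Psi$ for the four bodies is at least $-o(1)$ as $\vep\to0$. Second, let
\[
\chi=\frac{\partial\Psi}{\partial m_3}=\sum_{l\ne3}\frac{m_l}{|y_3-y_l|}+\frac12|y_3|^2 .
\]
We have $y_3=r_3-\vep(\mu+2\cos\theta)+O(\vep^2)$ and $r_3^{-1}+\frac12r_3^2=\frac32+O(\vep^2)$. Hence, along the family, $\chi=\frac32+\vep(2/\ell(\theta)-2\cos\theta-g(\theta))+O(\vep^2)$, and
\begin{equation}\label{eq:chi}
\partial_\theta\chi=\vep\big(2f(\theta)-g'(\theta)\big)+O(\vep^2).
\end{equation}

\subsection{Inserting the cluster}

\begin{proof}[Proof of Proposition \ref{prop:cc}]
\emph{Step 1: the parameters.} Fix a closed interval $J$ with $\theta_0$ in its interior, on which
\[
g''<0,\qquad|g'|<f,\qquad b'>0,\qquad|b/b(\theta_0)-1|\le\tfrac1{100}.
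\]
Put $(\alpha,p_0)=(\alpha_1,3)$ if $d=2$, and $(\alpha,p_0)=(\alpha_3,0)$ if $d\ge3$. Take a cluster from Lemma \ref{lem:line}, with Laplacian $L$ and largest eigenvalue $\Lambda$. Let $(\theta,p)$ range over the rectangle
\[
\mathcal R=J\times[p_0+\tfrac1{16},\,p_0+\tfrac3{16}],\qquad\text{and set}\qquad\vep=\frac p{\Lambda\,b(\theta_0)},\quad\gamma=\alpha-\Lambda\alpha_2 .
\]
As $\Lambda\to\infty$ we have $\vep\to0$ and $\gamma\to p_0-p\,b(\theta)/b(\theta_0)$, together with its $\theta$-derivative, uniformly on $\mathcal R$. So we can fix the cluster with $\Lambda$ so large that the following hold on $\mathcal R$.
\begin{enumerate}
\item[(i)] $\partial_\theta^2\mu<0$, and $\partial_\theta\mu$ has opposite signs at the two ends of $J$.
\item[(ii)] $\partial_\theta\chi>0$, $\alpha_2>0$, $\gamma<-\frac1{50}$ and $\partial_\theta\gamma<0$.
\item[(iii)] $\gamma>-\frac18$ when $p=p_0+\frac1{16}$, and $\gamma<-\frac18$ when $p=p_0+\frac3{16}$.
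\item[(iv)] The Hessian of $\Psi$ for the four bodies is larger than $-\frac1{50}$.
\item[(v)] $\alpha_1-\alpha_2L$ is invertible.
\end{enumerate}
For (v), note that $\alpha_1$ is close to $3$ and $\Lambda\alpha_2\le1.02\,p$. If $d\ge3$, the operator is therefore positive. If $d=2$, one of its eigenvalues is $\gamma\neq0$, and the others are at least $\alpha_1-\Lambda\alpha_2/2>0$.

\emph{Step 2: continuation.} Replace the body of mass zero by bodies of masses $\delta^3\hat m_k$ at $-\rho+\delta u_k$. Here $(u_k)$ is symmetric in the real axis and $\sum\hat m_ku_k=0$. The equations of $x_1$ and $x_3$ change by $O(\delta^3)$. The weighted mean of the equations \eqref{eq:helio} of the new bodies is $Z(-\rho)+O(\delta^2)=0$. Subtracting this mean and dividing by $\delta$, we get
\[
DZ(-\rho)\,u_k-\sum_{l\ne k}\hat m_l\frac{u_k-u_l}{|u_k-u_l|^3}+O(\delta)=0 .
\]
All these equations are analytic at $\delta=0$. There the last one is solved by $u_k=i\alpha_2^{-1/3}w_k$. Its linearization is $\alpha_1-\alpha_2L$ on real parts and $\alpha_2(1+2L)$ on imaginary parts. So the Jacobian with respect to $(r,r_3,\rho,\mu,u)$ is block triangular, and it is invertible by (v). For small $\delta>0$ we obtain a family $y(\theta,p)$ of symmetric critical points of $\Psi$ over $\mathcal R$. The only mass which depends on $\theta$ is $m_3=\vep\mu$. As $\delta\to0$, the unknowns and $\chi$ converge, with their derivatives, to their values at $\delta=0$.

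Let $S(\theta,p)$ be the symmetric matrix of $D^2\Psi$ in the orthonormal coordinates $\sqrt{m_j}\,y_j$. Its entries which couple the cluster to the four bodies are $O(\delta^{3/2})$. As $\delta\to0$, the matrices $S$ and $\partial_\theta S$ converge uniformly to $S_0$ and $\partial_\theta S_0$. Here $S_0$ is the direct sum of the four-body Hessian and of
\[
\alpha_1-\alpha_2L,\qquad\alpha_2(1+2L),\qquad\alpha_3-\alpha_2L\quad(d-2\text{ times}).
\]
By (ii) and (iv), the least eigenvalue of $S_0$ is $\gamma$. Its eigenspace does not depend on $(\theta,p)$, and $\partial_\theta S_0$ acts on it as the negative number $\partial_\theta\gamma$.

Hence we can fix $\delta>0$ so small that (i) and $\partial_\theta\chi>0$ still hold, the least eigenvalue of $S$ satisfies (iii), and
\begin{equation}\label{eq:coupling}
\lan\partial_\theta S\,\varpi,\varpi\ran<0
\end{equation}
for every unit eigenvector $\varpi$ of the least eigenvalue of $S$, at every point of $\mathcal R$.

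\emph{Step 3: the choice of $y_*$.} By (i), for each $p$ there is exactly one $\theta(p)\in J$ with $\partial_\theta m_3=0$, and it is continuous in $p$. By (iii) there is a $p$ such that the least eigenvalue of $S(\theta(p),p)$ is $-\frac18$. At this point let $y_*=y$ and $v=\partial_\theta y$, and let $\varpi$ be a unit eigenvector for $-\frac18$. It is orthogonal to the translations, so it lies in $\X$. This gives (1).

Since the masses are stationary in $\theta$, differentiating the equation of the critical point gives $D^2\Psi(y_*)v=0$. A vector of the kernel in $E$ with zero $\theta$-component solves the linearized equations of Step 2. So it vanishes, by the invertibility of the Jacobian. This gives (2).

Again because the masses are stationary, \eqref{eq:coupling} says that $D^3\Psi(y_*)[v,\varpi,\varpi]<0$. Finally, differentiate the identity $d\Psi(y(\theta);m_3(\theta))=0$ twice in $\theta$ and evaluate it on $v$. Using $\partial_\theta m_3=0$ and $D^2\Psi(y_*)v=0$, we find
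\[
D^3\Psi(y_*)[v,v,v]=-\,\partial_\theta^2m_3\cdot\partial_\theta\chi>0 .
\]
This gives (3).
\end{proof}

\end{document}
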